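\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\check{H}}

\title{A converse to Godement's comparison of \v{C}ech cohomology and sheaf cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Sheaf cohomology is usually computed by comparing it with a theory built from simplices or from open covers. The classical comparison theorems assume paracompactness. In this paper we show that, for the theories built from open covers, this assumption is necessary.

We begin by fixing terminology.

Definitions: Regular spaces and paracompact spaces are understood to be Hausdorff. A \textit{manifold} is a Hausdorff locally Euclidean space, with no countability assumption. A space is \textit{semi-locally contractible} if each open set $U$ is a union of open sets whose inclusions in $U$ are null-homotopic.

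For a presheaf $P$ of abelian groups on $X$, we write $\cH^*(X;P)$ for \v{C}ech cohomology, the direct limit over all open covers. For an abelian group $A$, we write $\underline{A}$ for the constant sheaf. By a theorem of Dowker [1], the Alexander cohomology $\bar{H}^*(X;A)$ of any space is the \v{C}ech cohomology of the constant \textit{presheaf}, whose value is $A$ on nonempty sets and $0$ on the empty set. We identify the two.

If $X$ is paracompact and semi-locally contractible, there is a chain of isomorphisms
\[
H^*_{\mathrm{sing}}(X;A)\;\cong\;\bar{H}^*(X;A)\;\cong\;\cH^*(X;\underline{A})\;\cong\;H^*(X;\underline{A}). \tag{$*$}
\]
The first two are proved by Spanier [12, Corollaries 6.9.5 and 6.8.8]. The third is Godement's theorem that $\cH^*(X;\mathcal{F})\to H^*(X;\mathcal{F})$ is an isomorphism for every abelian sheaf $\mathcal{F}$ on a paracompact space [3, II.5.10.1]. The second and third need only paracompactness. Sella [11] asked which hypotheses are necessary, and proved that the two ends of $(*)$ remain isomorphic without paracompactness. Petersen [9] gave a homotopy-theoretic proof under a weaker local hypothesis. Neither argument passes through the two middle terms.

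On an arbitrary space, the map $\cH^n(X;\mathcal{F})\to H^n(X;\mathcal{F})$ is bijective for $n\le 1$ and injective for $n=2$ [3, II.5.9]. Grothendieck [4, \S 3.8] showed that it can fail to be surjective for $n=2$, using the Zariski plane. Schr\"oer [10] constructed a Hausdorff example; his space is not regular and his sheaf is not constant. We prove that the failure is not confined to special examples: the comparison theorems characterize paracompactness.

\textbf{Theorem A}: Let $X$ be a regular space, and let $\kappa$ be an infinite cardinal such that $X$ has a base of cardinality at most $\kappa$. The following are equivalent.

a) $X$ is paracompact.

b) \v{C}ech cohomology maps isomorphically to sheaf cohomology for every abelian sheaf on $X\times[0,1]^\kappa$.

c) For every closed $Y\subset X\times[0,1]^\kappa$, the map $\cH^2(Y;\underline{\Z})\to H^2(Y;\underline{\Z})$ is surjective.

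d) For every closed $Y\subset X\times[0,1]^\kappa$, the map $\bar{H}^1(Y;\Z/2)\to\cH^1(Y;\underline{\Z/2})$ is surjective.

So among classes of regular spaces stable under closed subspaces and under products with compact Hausdorff spaces, the paracompact spaces form the largest one on which Godement's theorem holds. This is true even if we ask only for integer coefficients and degree two.

The compact factor cannot be omitted in general (example 0.3). For manifolds, and for a much larger class of spaces, it can.

\textbf{Theorem B}: Let $X$ be a regular, locally connected space in which every point has a second countable neighborhood, for instance a manifold. Then $X$ is paracompact if and only if $\cH^2(X;\mathcal{F})\to H^2(X;\mathcal{F})$ is surjective for every abelian sheaf $\mathcal{F}$ on $X$.

The sheaves used to prove theorem B are not constant. Our last result shows that constant coefficients do not rescue the comparison on manifolds.

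\textbf{Theorem C}: For each $n\ge 2$ there is a weakly contractible smooth $n$-manifold $M$ such that, for every nonzero abelian group $A$, we have $\bar{H}^n(M;A)\neq 0$. If $n\ge 3$ then also $\cH^n(M;\underline{A})\neq 0$, while if $n=2$ then $\cH^2(M;\underline{A})=0$.

By Sella's theorem, both ends of $(*)$ vanish on $M$ in positive degrees. Thus each of the three isomorphisms in $(*)$ fails on some smooth manifold, although the composite isomorphism holds on all of them.

Theorem A is modeled on the theorem of Tamano [13] and Morita [7] that $X$ is paracompact exactly when its products with compact spaces are normal, although we do not use that theorem. As in the examples of Grothendieck and Schr\"oer, our obstructions live on intersections of two open sets. We are not aware of an earlier converse to Godement's theorem, or of an earlier counterexample among manifolds.

We first isolate the step of Godement's proof that uses paracompactness, and show that no proof can avoid it. We then apply this step to universal cocycles, and read off covering properties of the space.

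\section*{Godement's method and the role of paracompactness}

Godement's theorem amounts to constructing long exact sequences in \v{C}ech cohomology. To define the connecting map from degree one to degree two, one must lift a $1$-cocycle along an epimorphism of sheaves. Every section lifts locally. The difficulty is to refine the cover so that all the pairwise intersections become small enough at once. The following lemma says that this must be possible whenever the comparison holds in degree two.

Lemma 0.1: Let $\mathcal{G}\to\mathcal{N}$ be an epimorphism of abelian sheaves on a space $Y$, with kernel $\mathcal{F}$. Suppose $\cH^2(Y;\mathcal{F})\to H^2(Y;\mathcal{F})$ is surjective. Let $(n_{ab})$ be a $1$-cocycle of $\mathcal{N}$ on an open cover $(U_a)_{a\in\Lambda}$, and let $\lambda\colon Y\to\Lambda$ be a function with $y\in U_{\lambda(y)}$ for all $y$. Then there are open neighborhoods $V_y\subset U_{\lambda(y)}$ of the points $y$ such that, for all $y$ and $y'$, the restriction of $n_{\lambda(y)\lambda(y')}$ to $V_y\cap V_{y'}$ lifts to a section of $\mathcal{G}$.

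Proof: Embed $\mathcal{G}$ in an injective sheaf $\mathcal{I}$, and let $\mathcal{Q}=\mathcal{I}/\mathcal{F}$, so that $\mathcal{N}\subset\mathcal{Q}$. Let $\mathcal{Q}'\subset\mathcal{Q}$ be the presheaf of sections that lift to $\mathcal{I}$. Then $0\to\mathcal{F}\to\mathcal{I}\to\mathcal{Q}'\to 0$ is an exact sequence of presheaves, so it has a long exact sequence in \v{C}ech cohomology. The higher \v{C}ech cohomology and sheaf cohomology of $\mathcal{I}$ vanish. Hence the connecting maps give isomorphisms
\[
\cH^1(Y;\mathcal{Q}')\cong\cH^2(Y;\mathcal{F}),\qquad \cH^1(Y;\mathcal{Q})=H^1(Y;\mathcal{Q})\cong H^2(Y;\mathcal{F}),
\]
under which the comparison map is the map induced by $\mathcal{Q}'\subset\mathcal{Q}$. So the class of $(n_{ab})$ in $\cH^1(Y;\mathcal{Q})$ comes from $\cH^1(Y;\mathcal{Q}')$.

Covers of the form $(V_y)_{y\in Y}$ with $y\in V_y\subset U_{\lambda(y)}$ are cofinal, and the class of a cocycle does not depend on the choice of refinement map. Thus on some such cover we have
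\[
n_{\lambda(y)\lambda(y')}=q_{yy'}+m_{y'}-m_y,\qquad q_{yy'}\in\mathcal{Q}'(V_y\cap V_{y'}),\quad m_y\in\mathcal{Q}(V_y).
\]
Shrink each $V_y$ around $y$ so that $m_y$ lifts to $\mathcal{I}$. Then $n_{\lambda(y)\lambda(y')}$ lifts to a section of $\mathcal{I}$ over $V_y\cap V_{y'}$. The preimage of $\mathcal{N}$ in $\mathcal{I}$ is $\mathcal{G}$, so this lift is a section of $\mathcal{G}$. \qed

It is convenient to record the lifting problem without mentioning sheaves.

Definition: Let $(U_a)_{a\in\Lambda}$ be a family of open sets. A \textit{matching} on it assigns to each nonempty open set $O$ an equivalence relation $\sim_O$ on $\{a\in\Lambda: O\subset U_a\}$, such that:

i) If $a\sim_O b$ and $O'\subset O$ is nonempty and open, then $a\sim_{O'}b$.

ii) If $z\in U_a\cap U_b$, then $a\sim_O b$ for some open neighborhood $O$ of $z$.

In the setting of lemma 0.1, we get a matching by declaring $a\sim_O b$ when $n_{ab}$ lifts over $O$. Paracompactness solves the lifting problem through the following classical argument, which we will need again in step 3.

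Proposition 0.2 (compare [3, II.5.10]): Let $(U_a)_{a\in\Lambda}$ be an open cover of a paracompact space $Z$, equipped with a matching. Then there are a function $\ell\colon Z\to\Lambda$ and open neighborhoods $W_z\subset U_{\ell(z)}$ of the points $z$ such that $\ell(z)$ and $\ell(z')$ are equivalent over $W_z\cap W_{z'}$ whenever this set is nonempty.

Proof: Choose a locally finite open cover $(G_k)$ and indices $a(k)$ with $\overline{G_k}\subset U_{a(k)}$. For each $z$, choose $k(z)$ with $z\in G_{k(z)}$, and set $\ell(z)=a(k(z))$. Let $E(z)$ be the finite set of $k$ with $z\in\overline{G_k}$. Choose $W_z\subset G_{k(z)}$ so small that it misses $G_k$ for all $k\notin E(z)$, and that the indices $a(k)$ with $k\in E(z)$ are all equivalent over $W_z$. If $W_z$ meets $W_{z'}$, then $k(z')\in E(z)$. So $\ell(z)$ and $\ell(z')$ are equivalent over $W_z$, hence over $W_z\cap W_{z'}$. \qed

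Note: by condition i), the conclusion of proposition 0.2 survives any further shrinking of the $W_z$.

The most naive converse to Godement's theorem is false, as the next example shows.

Example 0.3: Let $X=\omega_1$ with the order topology. This space is regular and locally second countable, but not paracompact. Its compact open subsets form a base closed under finite intersections. Every open cover of such a subset is refined by a finite partition, so no sheaf has higher \v{C}ech cohomology on it. By Cartan's criterion [3, II.5.9.2], \v{C}ech cohomology and sheaf cohomology agree for all sheaves on $X$. \qed

Hence we can drop neither the compact factor in theorem A nor local connectedness in theorem B. On the other hand, theorem A applied to $\omega_1$ gives a locally compact, countably compact space $Y$ for which $\cH^2(Y;\underline{\Z})\to H^2(Y;\underline{\Z})$ is not surjective.

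\section*{The proof}

In step 1 we give a criterion for paracompactness that refers only to intersections of two open sets. In step 2 we verify this criterion by applying lemma 0.1 to a universal circle bundle, which proves theorem A. Step 3 proves theorem B, and step 4 proves theorem C.

\textbf{Step 1}: We reduce paracompactness to a condition on pairwise intersections.

Definition: An open cover $(U_a)_{a\in\Lambda}$ of $X$ is \textit{finitely linked} if we can assign to each $x\in X$ an open neighborhood $V_x$ and a finite set $S(x)\subset\Lambda$ so that, for all $x$ and $y$,
\[
V_x\cap V_y\subset\bigcup_{a\in S(x)\cap S(y)}U_a .
\]

Proposition 1.1: Let $X$ be a regular space with a base of cardinality at most $\kappa$. If every open cover of $X$ with at most $\kappa$ members is finitely linked, then $X$ is paracompact.

Say that an open refinement $\mathcal{V}$ of a cover $\mathcal{U}$ is a \textit{local $W$-refinement} if each point has a neighborhood $O$ and a finite family $\mathcal{S}\subset\mathcal{U}$ such that every member of $\mathcal{V}$ meeting $O$ is contained in a member of $\mathcal{S}$. The proposition follows at once from the next two lemmas.

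Lemma 1.2: Under the hypotheses of proposition 1.1, every open cover $\mathcal{U}$ of $X$ has a local $W$-refinement.

Proof: By regularity, choose a cover $(U_a)_{a\in\Lambda}$ by at most $\kappa$ basic open sets such that each $\overline{U_a}$ lies in some $\tilde{U}_a\in\mathcal{U}$. Let $V_x$ and $S(x)$ be as in the definition of a finitely linked cover. Set
\[
S'(x)=\{a\in S(x): x\in\overline{U_a}\}.
\]
Since $S(x)$ is finite, we may shrink $V_x$ so that it misses $U_a$ for $a\in S(x)\setminus S'(x)$ and lies in $\tilde{U}_a$ for $a\in S'(x)$.

Suppose $z\in V_x\cap V_y$. Then $z\in U_a$ for some $a\in S(x)\cap S(y)$. Both $V_x$ and $V_y$ meet $U_a$, so $a\in S'(x)\cap S'(y)$, and therefore $V_y\subset\tilde{U}_a$. Thus every $V_y$ meeting $V_x$ lies in one of the finitely many sets $\tilde{U}_a$ with $a\in S'(x)$. In particular $V_x$ itself does, so $\{V_x\}$ refines $\mathcal{U}$. \qed

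The next lemma belongs to the covering theory developed by Worrell [14] and Junnila [5]. We include its short proof.

Lemma 1.3: A regular space in which every open cover has a local $W$-refinement is paracompact.

Proof: Let $\mathcal{V}_0=(U_\alpha)$ be an open cover indexed by an ordinal. For each $n\ge 0$, let $\mathcal{V}_{n+1}$ be a local $W$-refinement of $\mathcal{V}_n$. For a member $V$ of one of these covers, let $\delta(V)$ be the least $\alpha$ with $V\subset U_\alpha$. If $V\subset V'$ then $\delta(V)\le\delta(V')$.

Call $V\in\mathcal{V}_{n+1}$ \textit{$n$-stable} if $\delta(V)=\delta(V')$ for every $V'\in\mathcal{V}_n$ containing $V$. Let $G_{n,\alpha}\subset U_\alpha$ be the union of the $n$-stable sets $V$ with $\delta(V)=\alpha$.

For fixed $n$, the family $(G_{n,\alpha})_\alpha$ is locally finite. Indeed, given a point, take $O$ and $\mathcal{S}\subset\mathcal{V}_n$ as in the definition of a local $W$-refinement. Any $n$-stable $V$ meeting $O$ has $\delta(V)$ in the finite set $\delta(\mathcal{S})$.

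Next we show that the sets $G_{n,\alpha}$ cover the space. Fix a point $x$. For each $n$, choose a finite family $\mathcal{S}_n\subset\mathcal{V}_n$ of sets containing $x$, such that every member of $\mathcal{V}_{n+1}$ containing $x$ lies in a member of $\mathcal{S}_n$. Set
\[
r_n=\max\delta(\mathcal{S}_n),\qquad s_n=\sup\{\delta(V): x\in V\in\mathcal{V}_n\}.
\]
Then $s_0\ge r_0\ge s_1\ge r_1\ge\cdots$. These are ordinals, so $s_n=r_{n+1}$ for some $n$. Take $V\in\mathcal{S}_{n+1}$ with $\delta(V)=r_{n+1}$. If $V'\in\mathcal{V}_n$ contains $V$, then $\delta(V)\le\delta(V')\le s_n=\delta(V)$. So $V$ is $n$-stable, and it contains $x$.

We have shown that every open cover has an open refinement which is a countable union of locally finite families. By Michael's theorem [6], a regular space with this property is paracompact. \qed

\textbf{Step 2}: We prove theorem A.

If $X$ is paracompact, then so are $X\times[0,1]^\kappa$ and its closed subspaces. So a) implies b) and d), by the theorems of Godement and Spanier.

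To see that b) implies c), let $i$ be the inclusion of a closed subspace $Y$. The sheaf cohomology of $i_*\underline{\Z}$ is that of $\underline{\Z}$ on $Y$. The same holds for \v{C}ech cohomology, compatibly with the comparison map, because every open cover of $Y$ is the trace of an open cover of the ambient space, up to an empty member.

It remains to show that each of c) and d) implies a). Let $(U_a)_{a\in\Lambda}$ be an open cover of $X$ with $|\Lambda|\le\kappa$. By proposition 1.1, it is enough to show that it is finitely linked. Let $\Gamma$ be the circle group if we are assuming c), and the group $\{\pm1\}$ if we are assuming d).

Construction 2.1: We construct a closed subspace $Y\subset X\times[0,1]^\kappa$ carrying a tautological $\Gamma$-valued cocycle.

Proof: Define
\[
Y=\{(x,t)\in X\times\Gamma^{\Lambda\times\Lambda}:\ t_{ab}\,t_{bc}=t_{ac}\text{ whenever }x\in U_a\cap U_b\cap U_c\}.
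\]
For each triple $(a,b,c)$, the set of points violating the condition is open, so $Y$ is closed. The compact space $\Gamma^{\Lambda\times\Lambda}$ embeds in $[0,1]^\kappa$, so we may regard $Y$ as a closed subspace of $X\times[0,1]^\kappa$.

Let $Y_a\subset Y$ be the preimage of $U_a$. By the definition of $Y$, the coordinate functions $t_{ab}$ form a $1$-cocycle on the cover $(Y_a)$, with values in the sheaf of continuous $\Gamma$-valued functions. \qed

Note: $Y$ contains $(x,\mathbf{1})$ for every $x$, where $\mathbf{1}$ is the identity of $\Gamma^{\Lambda\times\Lambda}$.

Choose $\lambda\colon X\to\Lambda$ with $x\in U_{\lambda(x)}$, and for $w=(x,t)\in Y$ set $\lambda(w)=\lambda(x)$. Call a continuous $\Gamma$-valued function \textit{trivial} if it has a continuous logarithm, when $\Gamma$ is the circle, or if it is constant, when $\Gamma=\{\pm1\}$. In both cases a trivial function stays trivial under pullback, and the identity map of $\Gamma$ is not trivial.

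Lemma 2.2: There are open neighborhoods $V'_w\subset Y_{\lambda(w)}$ of the points $w\in Y$ such that $t_{\lambda(w)\lambda(w')}$ is trivial on $V'_w\cap V'_{w'}$ for all $w$ and $w'$.

Proof: Assume c). The exponential map is an epimorphism from the sheaf of continuous real functions to the sheaf of continuous circle-valued functions, with kernel $\underline{\Z}$. So the claim is lemma 0.1.

Assume d). Then the class of $(t_{ab})$ comes from the constant presheaf. As in the proof of lemma 0.1, on a suitable cover $(V'_w)$ we may write $t_{\lambda(w)\lambda(w')}=q_{ww'}\,m_{w'}\,m_w^{-1}$, where $q_{ww'}$ is constant and $m_w$ is locally constant on $V'_w$. Shrink $V'_w$ so that $m_w$ is constant. \qed

Lemma 2.3: The cover $(U_a)$ is finitely linked.

Proof: Let $x\in X$. By the definition of the product topology, there are an open neighborhood $V_x\subset U_{\lambda(x)}$ of $x$ and a finite set $T(x)\subset\Lambda\times\Lambda$ such that $V'_{(x,\mathbf{1})}$ contains every $(z,t)\in Y$ with
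\[
z\in V_x\quad\text{and}\quad t_{ab}=1\text{ for all }(a,b)\in T(x).
\]
Let $S(x)$ consist of $\lambda(x)$ and all indices occurring in $T(x)$.

Let $z\in V_x\cap V_y$, and set $\Lambda_z=\{a: z\in U_a\}$. We must show that $S(x)\cap S(y)\cap\Lambda_z$ is nonempty. Suppose it is empty. Let $\chi\colon\Lambda_z\to\{0,1\}$ be the indicator function of $S(x)\cap\Lambda_z$, so that $\chi$ vanishes on $S(y)\cap\Lambda_z$. For $\gamma\in\Gamma$, define $t(\gamma)\in\Gamma^{\Lambda\times\Lambda}$ by
\[
t(\gamma)_{ab}=\begin{cases}\gamma^{\chi(a)-\chi(b)}&\text{if }a,b\in\Lambda_z,\\ 1&\text{otherwise.}\end{cases}
\]
Then $(z,t(\gamma))\in Y$. If $(a,b)$ belongs to $T(x)$ or to $T(y)$ and both indices lie in $\Lambda_z$, then $\chi(a)=\chi(b)$. So $t(\gamma)_{ab}=1$ for all $(a,b)\in T(x)\cup T(y)$. Hence $\gamma\mapsto(z,t(\gamma))$ is a continuous map
\[
\Gamma\to V'_{(x,\mathbf{1})}\cap V'_{(y,\mathbf{1})}.
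\]
By lemma 2.2, the pullback of $t_{\lambda(x)\lambda(y)}$ along this map is trivial. But $\lambda(x)$ and $\lambda(y)$ lie in $\Lambda_z$, with $\chi(\lambda(x))=1$ and $\chi(\lambda(y))=0$. So this pullback is the identity map of $\Gamma$, a contradiction. \qed

This completes the proof of theorem A.

\textbf{Step 3}: We prove theorem B. One direction is Godement's theorem. For the other we have no compact factor to work with, and small connected open subsets of $X$ will take the place of the circles in lemma 2.3.

Lemma 3.1: Suppose $\cH^2(X;\mathcal{F})\to H^2(X;\mathcal{F})$ is surjective for every abelian sheaf $\mathcal{F}$ on $X$. Let $(U_a)_{a\in\Lambda}$ be an open cover equipped with a matching, and let $\lambda\colon X\to\Lambda$ satisfy $x\in U_{\lambda(x)}$. Then there are open neighborhoods $V_x\subset U_{\lambda(x)}$ such that $\lambda(x)\sim_Q\lambda(y)$ for every nonempty connected open set $Q\subset V_x\cap V_y$.

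Proof: For $O$ open, let $\Z_O\subset\underline{\Z}$ be the extension by zero of the constant sheaf on $O$. Its sections are the locally constant integer functions that vanish outside $O$. Set
\[
\mathcal{B}=\bigoplus_{a\in\Lambda}\Z_{U_a},\qquad \mathcal{G}=\bigoplus_{(O,a,b)\,:\;a\sim_O b}\Z_O,
\]
and let $e_a\in\mathcal{B}(U_a)$ be the section $1$ of the summand $a$. Map $\mathcal{G}$ to $\mathcal{B}$ by sending the generator of the summand $(O,a,b)$ to $e_b-e_a$, and let $\mathcal{N}$ be the image sheaf. By condition ii) of a matching, $n_{ab}=e_b-e_a$ is a section of $\mathcal{N}$ over $U_a\cap U_b$. These sections form a cocycle. Let $V_x$ be the neighborhoods given by lemma 0.1.

Let $Q\subset V_x\cap V_y$ be nonempty, connected and open, and let $s\in\mathcal{G}(Q)$ lift $e_{\lambda(y)}-e_{\lambda(x)}$. The component of $s$ in the summand $(O,a,b)$ is constant on $Q$, and it is zero unless $Q\subset O$. Now pass to the stalk at a point $z\in Q$, where $\mathcal{B}_z$ is free on the $e_a$ with $z\in U_a$. By condition i), we find that $e_{\lambda(y)}-e_{\lambda(x)}$ is a finite integer combination of elements $e_b-e_a$ with $a\sim_Q b$.

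Consider the homomorphism $\mathcal{B}_z\to\Z$ that sends $e_a$ to $1$ if $a\sim_Q\lambda(x)$, and to $0$ otherwise. It kills each of these elements, so it kills $e_{\lambda(y)}-e_{\lambda(x)}$. Hence $\lambda(y)\sim_Q\lambda(x)$. \qed

Now let $X$ be as in theorem B, and suppose it is not paracompact. We will construct a matching that violates lemma 3.1.

The components of $X$ are open, and regular Lindel\"of spaces are paracompact. So some component $C$ is not Lindel\"of. In particular $C$ has no isolated points. Call a nonempty second countable open subset of $X$ a \textit{chart}. Charts are metrizable, by Urysohn's theorem.

We choose charts $U_\alpha\subset C$ for $\alpha<\omega_1$ by recursion, as is customary in the study of non-metrizable manifolds [2, 8]. Let $U_0$ be any chart in $C$. For $\alpha>0$, the open set
\[
O_\alpha=\bigcup_{\beta<\alpha}U_\beta
\]
is second countable, so it is not all of $C$. Since $C$ is connected, we can choose a point $x_\alpha\in\overline{O_\alpha}\setminus O_\alpha$. Let $U_\alpha\subset C$ be a chart containing $x_\alpha$. Finally, append further charts to obtain a cover $(U_\alpha)_{\alpha<\theta}$ of $X$, for some ordinal $\theta\ge\omega_1$. We define $O_\alpha$ by the same formula for all $\alpha<\theta$.

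For $\beta<\omega_1$, fix a countable base $\mathcal{Q}_\beta$ of $U_\beta$ consisting of nonempty connected open sets. For $0<\alpha<\omega_1$, the point $x_\alpha$ has a countable neighborhood base, and each of its neighborhoods meets $O_\alpha$. So we can choose sets
\[
Q_{\alpha,1},Q_{\alpha,2},\ldots\in\bigcup_{\beta<\alpha}\mathcal{Q}_\beta,
\]
contained in $U_\alpha\cap O_\alpha$, such that every neighborhood of $x_\alpha$ contains all but finitely many of them.

Construction 3.2: We construct a matching on $(U_\alpha)_{\alpha<\theta}$ such that, for $0<\alpha<\omega_1$ and all $m$, the index $\alpha$ is not equivalent over $Q_{\alpha,m}$ to any smaller index.

Proof: We add the indices one at a time, never changing the relations among earlier ones, and take unions at limit stages. Suppose we have a matching on $(U_\beta)_{\beta<\mu}$.

The open set $Z=U_\mu\cap O_\mu$ is metrizable, hence paracompact. It is covered by the sets $Z\cap U_\beta$ with $\beta<\mu$, and this cover inherits a matching. Proposition 0.2 gives indices $\ell(z)<\mu$ and neighborhoods $W_z\subset Z\cap U_{\ell(z)}$ for $z\in Z$.

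If $0<\mu<\omega_1$, we shrink each $W_z$ so that it contains none of the sets $Q_{\mu,m}$. This is possible for the following reason. Since $z\ne x_\mu$ and $X$ is Hausdorff, some neighborhood of $z$ meets only finitely many $Q_{\mu,m}$. From it we delete one point other than $z$ of each of these sets.

Now let $O\subset U_\mu$ be nonempty and open. If $O\subset W_z$ for some $z$, we add $\mu$ to the $\sim_O$-class of $\ell(z)$. By proposition 0.2, this class does not depend on the choice of $z$, so no two earlier classes are merged. If there is no such $z$, we put $\mu$ in a class by itself.

Condition i) is preserved, because $O\subset W_z$ implies $O'\subset W_z$ for $O'\subset O$. For condition ii), let $z\in U_\mu\cap U_\beta$ with $\beta<\mu$. Over a small enough neighborhood of $z$ in $W_z$, both $\beta$ and $\mu$ are equivalent to $\ell(z)$. Lastly, $Q_{\mu,m}$ lies in no $W_z$, so $\mu$ is not equivalent over it to any smaller index. \qed

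Let $\lambda(x)$ be the least $\alpha$ with $x\in U_\alpha$, so that $\lambda(x_\alpha)=\alpha$ for $0<\alpha<\omega_1$. Suppose the comparison map in degree two is surjective for all sheaves, and let $V_x$ be the neighborhoods given by lemma 3.1. For each $0<\alpha<\omega_1$, choose a set $Q_\alpha\subset V_{x_\alpha}$ among the $Q_{\alpha,m}$, and an index $\beta(\alpha)<\alpha$ with $Q_\alpha\in\mathcal{Q}_{\beta(\alpha)}$.

By the pressing-down lemma, $\beta(\alpha)$ is constant on an uncountable set. Each $\mathcal{Q}_\beta$ is countable, so there are $\alpha<\alpha'$ with $Q_\alpha=Q_{\alpha'}$. This connected open set lies in $V_{x_\alpha}\cap V_{x_{\alpha'}}$, so $\alpha$ and $\alpha'$ are equivalent over it by lemma 3.1. This contradicts construction 3.2, and theorem B follows.

\textbf{Step 4}: We prove theorem C. The manifold is a variant of the Pr\"ufer manifold [2], in which the added charts are bent around a sequence of small spheres.

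Write points of $\mathbb{H}=\R\times\R^{n-2}\times(0,\infty)$ as $(x,w,y)$, and call $y$ the height. Choose intervals $I_k=(q_k-\varepsilon_k,q_k+\varepsilon_k)$ for $k\ge1$, with $\varepsilon_k\to0$, such that every point of $[0,1]$ lies in infinitely many of them. Set $y_k=4^{-k}$ and $r_k=\min(\varepsilon_k,y_k)/10$.

Let $B_k$ and $B'_k$ be the closed balls with center $(q_k,0,y_k)$ and radii $r_k$ and $r_k/3$. The height ranges $J_k=[y_k-r_k,y_k+r_k]$ are pairwise disjoint. For $a\in[0,1]\cap I_k$, define a closed hemisphere
\[
D_{a,k}=\begin{cases}\partial B_k\cap\{x\le q_k\}&\text{if $a$ is rational,}\\ \partial B_k\cap\{x\ge q_k\}&\text{if $a$ is irrational.}\end{cases}
\]

Construction 4.1: We construct a weakly contractible smooth $n$-manifold $M$ containing $\mathbb{H}$ as an open subset, and points $o_a\in M$ for $a\in[0,1]$, such that:

i) The family $(B'_k)$ is locally finite in $M$.

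ii) Every neighborhood of $o_a$ contains $D_{a,k}$ for all but finitely many of the $k$ with $a\in I_k$.

Proof: Fix $a\in[0,1]$. We first find smooth functions $f_a<g_a$ on $\R^{n-2}\times(0,1)$, tending uniformly to $a$ as $y\to0$, such that the tube
\[
T_a=\{(x,w,y): 0<y<1,\ f_a(w,y)<x<g_a(w,y)\}
\]
misses every $B'_k$ and contains every $D_{a,k}$.

Fix a smooth function $\varphi\colon[0,\infty)\to[-\tfrac12,1]$ equal to $-\tfrac12$ on $[0,\tfrac13]$ and to $1$ on $[\tfrac12,\infty)$. Let $\rho$ denote the distance from $(w,y)$ to $(0,y_k)$. Define
\[
(f_{a,k},\,g_{a,k})=\begin{cases}(a-\varepsilon_k/2,\ a+\varepsilon_k/2)&\text{if }a\notin I_k,\\ (q_k-2r_k,\ q_k+r_k\varphi(\rho/r_k))&\text{if $a\in I_k$ is rational,}\\ (q_k-r_k\varphi(\rho/r_k),\ q_k+2r_k)&\text{if $a\in I_k$ is irrational.}\end{cases}
\]
In the first case, the region between the two graphs misses $B_k$. In the second case it misses $B'_k$, because there $x\ge q_k-r_k/3$ while $g_{a,k}=q_k-r_k/2$. It contains $D_{a,k}$, because on that hemisphere $x<q_k-r_k/2$ where $\rho\le r_k/2$, and $x\le q_k<g_{a,k}$ elsewhere. The third case is the mirror image of the second.

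All these functions are within $2\varepsilon_k$ of $a$. Take a smooth partition of unity $(\psi_k(y))$ on $(0,1)$, with $\psi_k=1$ on $J_k$ and $\psi_k=0$ outside $(4^{-k-1},4^{-k+1})$. Then $f_a=\sum_k\psi_kf_{a,k}$ and $g_a=\sum_k\psi_kg_{a,k}$ have the required properties.

Choose a height-preserving diffeomorphism $\theta_a\colon\R^{n-1}\times(0,1)\to T_a$. Each $\theta_a^{-1}(D_{a,k})$ is a compact subset of $\R^{n-1}\times J_k$. Precompose $\theta_a$ with a map $(p,y)\mapsto(R(y)p,y)$, where $R$ is smooth, positive, and large enough on each $J_k$. In this way we arrange that $\theta_a^{-1}(D_{a,k})\subset\{|p|\le1/k\}$.

Let $E_a$ be a copy of $\R^{n-1}\times(-1,1)$, with origin $o_a$. Define $M$ by gluing each $E_a$ to $\mathbb{H}$ along $\theta_a$. Condition ii) holds by the rescaling. Condition i) holds because the family $(B'_k)$ is locally finite in $\mathbb{H}$ and misses every $E_a$.

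The gluing maps are diffeomorphisms between open sets, so $M$ is a smooth manifold provided it is Hausdorff. Two points in the same piece $\mathbb{H}$ or $E_a$ are separated within that piece. The height is continuous on $M$, and it separates a point of $\mathbb{H}$ from a point outside $\mathbb{H}$. If $a\ne b$, then $T_a$ and $T_b$ are disjoint below some positive height. The parts of $E_a$ and $E_b$ below that height then separate the remaining pairs of points.

Finally, $E_a$ meets the union of the other pieces exactly in $T_a$, and $\mathbb{H}$, $E_a$ and $T_a$ are contractible. By van Kampen's theorem and the Mayer--Vietoris sequence, the union of $\mathbb{H}$ with finitely many $E_a$ is simply connected and acyclic. Every compact subset of $M$ lies in such a union, so $M$ is weakly contractible. \qed

The next lemma uses the category argument familiar from the non-normality of the Niemytzki plane.

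Lemma 4.2: For every open cover of $M$, some sphere $\partial B_k$ is contained in the union of two members of the cover.

Proof: For each $a\in[0,1]$, choose a member $V_a$ containing $o_a$. Choose $N(a)$ such that $D_{a,k}\subset V_a$ whenever $k\ge N(a)$ and $a\in I_k$. By Baire's theorem, there are an integer $N$ and an open interval $I\subset[0,1]$ in which the irrationals $b$ with $N(b)\le N$ are dense.

Pick a rational $a\in I$, and pick $k\ge\max(N,N(a))$ with $a\in I_k$. The nonempty open set $I\cap I_k$ contains an irrational $b$ with $N(b)\le N$. Then $\partial B_k=D_{a,k}\cup D_{b,k}\subset V_a\cup V_b$. \qed

Let $\pi\colon M\to S^n$ map the interior of each $B'_k$ homeomorphically onto $S^n\setminus\{\infty\}$, and send everything else to $\infty$. It is continuous by condition i) of construction 4.1.

Lemma 4.3: Let $P$ be the constant presheaf with value $A$, or, if $n\ge3$, the constant sheaf $\underline{A}$. Then $\pi^*\colon A=\cH^n(S^n;P)\to\cH^n(M;P)$ is injective.

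Proof: We use alternating cochains. For a closed subspace $Z_0\subset Z$, relative \v{C}ech cohomology $\cH^*(Z,Z_0;P)$ is the direct limit of the cohomology of the following mapping cones. A cochain is a pair $(\omega,c)$, where $\omega$ is a cochain on an open cover of $Z$, and $c$ is a cochain of one degree less on the trace of that cover on $Z_0$. The differential is
\[
d(\omega,c)=(\delta\omega,\ \omega|_{Z_0}-\delta c).
\]
On compact polyhedral pairs this is ordinary cohomology with coefficients in $A$, for either choice of $P$.

Let $u\in\cH^n(S^n;P)$ be nonzero. Represent it by a cocycle $\omega$ on an open cover in which only one member contains $\infty$. Then $\omega$ restricts to zero on $\{\infty\}$, and $(\omega,0)$ represents a nonzero class in $\cH^n(S^n,\infty;P)$.

Suppose $\pi^*u=0$. Then $\pi^*\omega=\delta c$ on some open cover $\mathcal{V}$ of $M$. By lemma 4.2, choose $B=B_k$ such that $\partial B$ is covered by two members of $\mathcal{V}$. The map $\pi\colon(B,\partial B)\to(S^n,\infty)$ has degree $\pm1$, so $(\pi^*\omega,0)$ is nonzero in $\cH^n(B,\partial B;P)$. Since $\pi^*\omega$ vanishes on $\partial B$, the restriction $c|_{\partial B}$ is a cocycle, and
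\[
(\pi^*\omega,0)-d(c,0)=(0,-c|_{\partial B}).
\]
Hence $c|_{\partial B}$ represents a nonzero class in $\cH^{n-1}(\partial B;P)$.

However, the trace of $\mathcal{V}$ on $\partial B$ is refined by a cover with at most two members. Such a cover has no alternating cochains in degree $n-1\ge2$. If $n=2$, its nerve is a point or an edge, because $\partial B$ is connected, so it has no first cohomology with coefficients in the constant presheaf. In both cases the class of $c|_{\partial B}$ is zero, a contradiction. \qed

Lemma 4.3 gives $\bar{H}^n(M;A)\ne0$ for $n\ge2$, and $\cH^n(M;\underline{A})\ne0$ for $n\ge3$. Since $M$ is semi-locally contractible and weakly contractible, Sella's theorem [11] gives $H^2(M;\underline{A})=0$. The group $\cH^2(M;\underline{A})$ injects into this one, so it vanishes as well. This proves theorem C.

\begin{thebibliography}{99}
\bibitem{1} C. H. Dowker, \textit{Homology groups of relations}, Ann. of Math. 56 (1952), 84--95.
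\bibitem{2} D. Gauld, \textit{Non-metrisable Manifolds}, Springer, 2014.
\bibitem{3} R. Godement, \textit{Topologie alg\'ebrique et th\'eorie des faisceaux}, Hermann, 1958.
\bibitem{4} A. Grothendieck, \textit{Sur quelques points d'alg\`ebre homologique}, T\^ohoku Math. J. 9 (1957), 119--221.
\bibitem{5} H. J. K. Junnila, \textit{Metacompactness, paracompactness, and interior-preserving open covers}, Trans. Amer. Math. Soc. 249 (1979), 373--385.
\bibitem{6} E. Michael, \textit{A note on paracompact spaces}, Proc. Amer. Math. Soc. 4 (1953), 831--838.
\bibitem{7} K. Morita, \textit{Paracompactness and product spaces}, Fund. Math. 50 (1962), 223--236.
\bibitem{8} P. Nyikos, \textit{The theory of nonmetrizable manifolds}, in Handbook of Set-Theoretic Topology, North-Holland, 1984.
\bibitem{9} D. Petersen, \textit{A remark on singular cohomology and sheaf cohomology}, arXiv:2102.06927.
\bibitem{10} S. Schr\"oer, \textit{Pathologies in cohomology of non-paracompact Hausdorff spaces}, arXiv:1309.2524.
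\bibitem{11} Y. Sella, \textit{Comparison of sheaf cohomology and singular cohomology}, arXiv preprint, 2016.
\bibitem{12} E. H. Spanier, \textit{Algebraic Topology}, McGraw-Hill, 1966.
\bibitem{13} H. Tamano, \textit{On paracompactness}, Pacific J. Math. 10 (1960), 1043--1047.
\bibitem{14} J. M. Worrell, Jr., \textit{A characterization of metacompact spaces}, Portugal. Math. 25 (1966), 171--174.
\end{thebibliography}

\end{document}
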